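\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Tor{\mathop{\rm Tor}\nolimits}
\def\Coker{\mathop{\rm Coker}\nolimits}
\def\pd{\mathop{\rm pd}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\fd{\mathop{\rm fd}\nolimits}
\def\Gpd{\mathop{\rm Gpd}\nolimits}
\def\Gid{\mathop{\rm Gid}\nolimits}
\def\GFid{\mathop{\rm GFid}\nolimits}
\def\SGfd{\mathop{\rm SGfd}\nolimits}
\def\coresP{{\rm cores}\,\widetilde{\mathcal P}}
\def\resI{{\rm res}\,\widetilde{\mathcal I}}
\def\cdim{\coresP\text{-}\dim}
\def\rcodim{\resI\text{-}\mathop{\rm codim}\nolimits}
\newcommand{\heading}[1]{\vspace{0.5cm}\centerline{\bf #1}\vspace{0.2cm}}
\newcommand{\subheading}[1]{\par\medskip\noindent{\it #1}\par\medskip}
\newcommand{\st}[1]{\par\medskip{\bf #1.}}
\newcommand{\pf}{\par\medskip{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

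\title{\Large\bf Gorenstein Dimensions of Modules of Finite Flat Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt
\maketitle

\begin{abstract}
We prove that projective and Gorenstein projective dimensions agree on the
modules of finite flat dimension over all polynomial rings over a ring
$\Lambda$ if and only if every bounded below acyclic complex of flat
$\Lambda$-modules is pure. We then construct a commutative coherent ring
for which this condition fails. It follows that there is a commutative
coherent local ring with a flat Gorenstein projective module that is not
projective. This disproves a conjecture of Bennis and answers a question of
Bazzoni, Cort\'es-Izurdiaga and Estrada. The ring can be chosen of
cardinality $\aleph_\omega$, which is the least possible. We also settle the
dual problem, and answer a question of Huang for commutative coherent rings.
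\end{abstract}

\heading{1. Introduction}

A class of modules containing the projective ones defines a dimension which
is at most the projective dimension, and it is a basic problem to find the
modules on which the two agree. Huang [Hu] treated this problem for
preresolving and precoresolving subcategories of an abelian category. His
comparison theorem for a module $A$ over a ring $R$ ([Hu, Theorem 5.6])
concerns in particular the chain
$$\pd_RA\geq\SGfd_RA\geq\Gpd_RA\geq\cdim A,\eqno{(1.1)}$$
whose terms are recalled in Section 2. All four terms agree if $A$ has finite
injective dimension, and the first three agree if $A$ has finite projective
dimension. If $A$ has finite flat dimension, then his theorem gives only the
first equality.

Bennis [Be] conjectured that a module with finite flat and Gorenstein
projective dimensions has finite projective dimension, which says that the
second equality holds as well. Equivalently, every flat Gorenstein projective
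module should be projective; this is [BCE, Question 3.8]. It is known for
rings of finite finitistic flat dimension ([Be, Proposition 2.10]), for
commutative noetherian rings ([Sh]) and under cardinality restrictions
([DZ]). Recently Zhang [Z] found a Gorenstein projective module which is not
Gorenstein flat, and Dai and Hu [DH] found a Gorenstein injective module which
is not Ding injective. These two examples leave the conjecture open, because
their rings have finitistic flat dimension zero. Whether all the terms of
(1.1) agree when $\pd_RA<\infty$ is [Hu, Question 5.13]. Our aim is to find
out how far (1.1) collapses on modules of finite flat dimension.

The contents are arranged in the following way.

In Section 2, we collect the facts on pure acyclic complexes that we need. We
say that a ring satisfies (P) if every acyclic complex
$0\to Y^0\to Y^1\to\cdots$ of flat modules over it is pure acyclic.

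In Section 3, we prove the main theorem (Theorem 3.5). If a ring $\Lambda$
satisfies (P), then all four terms of (1.1) agree for every module of finite
flat dimension over every polynomial ring $\Lambda[X]$. If $\Lambda$ does not
satisfy (P), then $\Lambda[X]$ has a flat Gorenstein projective module which
is not projective whenever $|X|\geq\aleph_\omega$. The first assertion
extends Huang's theorem along the lines of [Be, Sh] and is the easier one.
The second shows that (P) is the weakest possible hypothesis. Its proof
develops the tensor product construction which Zhang [Z] applied to one
complex over $k[x,y]/(x,y)^2$. A purity argument allows us to apply it to any
acyclic complex of flat modules over any ring.

In Section 4, we prove the injective counterpart for coherent algebras, using
an algebra constructed in [DH] in place of the polynomial ring.

In Section 5, we construct a commutative coherent local ring which does not
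satisfy (P). We deduce that the conjecture of Bennis and its dual both fail
over commutative coherent rings of cardinality $\aleph_\omega$, and that this
cardinality is optimal (Theorem 5.3). We also show that [Hu, Question 5.13]
has a negative answer over a commutative coherent ring. We do not decide the
conjecture for noncommutative noetherian rings, and we end with that question.

All rings are associative with identity, modules are left modules unless
otherwise specified, and $k$ is an arbitrary field. All arguments take place
in ZFC.

\heading{2. Preliminaries}

Complexes are indexed cohomologically, and $Z^j(Y)$ is the module of cycles
of $Y$ in degree $j$. Tensor products of complexes are formed with direct
sums, and Hom complexes with direct products.

Let $R$ be a ring and $\mathcal P$ the class of projective $R$-modules. An
acyclic complex $T$ of projective modules is {\it totally acyclic} if
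$\Hom_R(T,Q)$ is acyclic for all $Q\in\mathcal P$, and its cycles are then
{\it Gorenstein projective}. They are {\it strongly Gorenstein flat}, or Ding
projective, if $\Hom_R(T,Q)$ is acyclic for all flat $Q$. The class $\coresP$
consists of the modules $M$ admitting a $\Hom_R(-,\mathcal P)$-exact exact
sequence $0\to M\to P^0\to P^1\to\cdots$ with all $P^i\in\mathcal P$. The
least lengths of resolutions of $A$ by these three classes are denoted by
$\Gpd_RA$, $\SGfd_RA$ and $\cdim A$ respectively. Dually, with injective and
FP-injective modules in place of projective and flat ones, we have the chain
$$\id_RA\geq\GFid_RA\geq\Gid_RA\geq\rcodim A.\eqno{(2.1)}$$

\st{Lemma 2.1} ([Hu, Theorems 3.7, 4.7 and 5.6, Fact 5.1]) {\it Let $A$ be an
$R$-module and $n\geq0$.

(1) If $\cdim A\leq n$, then there is an exact sequence
$0\to H\to M\to A\to0$ with $M\in\coresP$ and $\pd_RH\leq n-1$ (where $H=0$
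if $n=0$). Dually, if $\rcodim A\leq n$, then there is an exact sequence
$0\to A\to M\to H\to0$ with $M\in\resI$ and $\id_RH\leq n-1$.

(2) If $\pd_RA<\infty$, then $\pd_RA=\Gpd_RA$. If $\fd_RA<\infty$, then
$\pd_RA=\SGfd_RA$.}

\medskip

A complex $C$ is {\it pure acyclic} if $N\otimes_RC$ is acyclic for every
right module $N$, or equivalently if $\Hom_R(M,C)$ is acyclic for every
finitely presented module $M$. In this case $N\otimes_RC$ is acyclic for every
complex $N$ of right modules too, since $N$ is a directed union of bounded
subcomplexes. An acyclic complex of flat modules is pure acyclic if and only
if its cycles are flat. We use the following known results.

\st{Lemma 2.2} {\it (1) {\rm([N, Section 8])} For every complex $Y$ of flat
modules there is a chain map $Y'\to Y$ with pure acyclic cone, where $Y'$ is
a complex of projective modules.

(2) {\rm([E])} If $T$ is a complex of projective modules and $C$ is pure
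acyclic, then $\Hom_R(T,C)$ is acyclic. In particular, a pure acyclic complex
of projective modules is contractible.

(3) {\rm([St, BCE])} A pure acyclic complex of injective modules is
contractible.}

\st{Definition 2.3} A ring {\it satisfies} (P) if every acyclic complex
$0\to Y^0\to Y^1\to\cdots$ of flat left modules over it is pure acyclic.

\st{Lemma 2.4} {\it (1) If $\Lambda$ satisfies {\rm(P)}, then an acyclic
complex of flat $\Lambda$-modules having a cycle module of finite flat
dimension is pure acyclic.

(2) If $\Lambda$ does not satisfy {\rm(P)}, then there are an acyclic complex
$Y$ of flat modules concentrated in degrees $\geq0$ and a finitely presented
right module $N_0$ such that $H^0(N_0\otimes_\Lambda Y)\neq0$.}

\pf (1) For such a complex $Y$, the module $Z^j(Y)$ is flat for all $j\ll0$.
Apply (P) to $0\to Z^j(Y)\to Y^j\to Y^{j+1}\to\cdots$.

(2) Let $F$ be a complex violating (P), and let $j$ be least such that
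$Z^{j+1}(F)$ is not flat. Let $Y$ be
$0\to Z^j(F)\to F^j\to F^{j+1}\to\cdots$, with $Z^j(F)$ in degree $0$. Then
$H^0(N_0\otimes_\Lambda Y)\cong\Tor_1^\Lambda(N_0,Z^{j+1}(F))$, which is
non-zero for some finitely presented $N_0$. \epf

\st{Proposition 2.5} {\it A ring $R$ satisfies {\rm(P)} in each of the
following cases.

(1) $R$ has finite left finitistic flat dimension.

(2) $R$ is commutative and noetherian.

(3) $R$ is a directed union of subrings $R_i$ satisfying {\rm(P)}, and $R$ is
flat as a left module over each $R_i$.

(4) $R=\Lambda[X]$, where $\Lambda$ satisfies {\rm(P)} and $X$ is any set of
central variables.}

\pf Let $Y$ be an acyclic complex of flat $R$-modules in degrees $\geq0$.

(1) All cycles of $Y$ have finite flat dimension, hence flat dimension at most
some fixed $d$. So $Z^j(Y)$, which is a $d$-th flat syzygy of $Z^{j+d}(Y)$, is
flat.

(2) Flatness is a local property, and a commutative noetherian local ring has
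finite finitistic flat dimension ([AB]). So (1) applies.

(3) The complex $Y$ is pure acyclic over each $R_i$, and
$N\otimes_RY=\varinjlim N\otimes_{R_i}Y$.

(4) By (3) and induction we may assume $R=\Lambda[x]$. Since $Y$ is pure
acyclic over $\Lambda$, the complex $(N\otimes_\Lambda R)\otimes_RY$ is
acyclic for every right $R$-module $N$. Now tensor the exact sequence
$0\to N\otimes_\Lambda R\to N\otimes_\Lambda R\to N\to0$ with $Y$. \epf

\heading{3. Comparison of Homological Dimensions}

We first show that (P) forces (1.1) to collapse, and then prove the converse
for polynomial rings.

\st{Proposition 3.1} {\it If $R$ satisfies {\rm(P)} and $\fd_RA<\infty$, then
$$\pd_RA=\SGfd_RA=\Gpd_RA=\cdim A.$$}

\pf By (1.1) it suffices to show that $\cdim A\leq n$ implies $\pd_RA\leq n$.
Take $0\to H\to M\to A\to0$ as in Lemma 2.1(1). Then $\fd_RM<\infty$. Splicing
a projective resolution and a projective coresolution of $M$ gives an acyclic
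complex of projective modules with $M$ as a cycle module. It is pure acyclic
by Lemma 2.4(1), hence contractible by Lemma 2.2(2). So $M$ is projective and
$\pd_RA\leq n$. \epf

The following notation is fixed until the end of Proposition 3.4. Let $K$ be
$\mathbb Z$ or a field, and write $\otimes$ for $\otimes_K$. Let $X$ be a
disjoint union of sets $X_n$ $(n\geq0)$ with $|X_n|=\aleph_n$. We treat two
cases at once. For $W\subseteq X$ put
$$B_W=K[W]\qquad(\text{resp. }B_W=K[W]/(x^2\mid x\in W)).$$
Let $J_W$ be the free $K$-module on the formal monomials
$\prod_{x\in W}x^{c_x}$ such that $c_x\geq0$ (resp. $c_x\in\{0,1\}$) for all
$x$, and $c_x=1$ for all but finitely many $x$. It is a non-zero $B_W$-module
under multiplication of monomials.

For a finite set $F\subseteq W$, consider the map $B_W\to J_W$ sending $1$ to
$\prod_{x\in W\setminus F}x$. These maps identify $J_W$ with the direct limit
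of copies of $B_W$, the transition map for $F\subseteq F'$ being
multiplication by $\prod_{x\in F'\setminus F}x$. So $J_W$ is flat over $B_W$.
For disjoint $W$ and $W'$ we have $B_{W\cup W'}=B_W\otimes B_{W'}$ and
$J_{W\cup W'}=J_W\otimes J_{W'}$. We write $B,J$ when $W=X$, and $B_n,J_n$
when $W=W_n:=X_0\cup\cdots\cup X_{n-1}$. Thus $B_0=J_0=K$.

The next lemma is an analogue of a vanishing theorem for the cohomology of
large abelian groups ([DKLT, Corollary 6.9]), on which [Z] is based. The same
counting of supports is used in [DH, Proposition 4.3].

\st{Lemma 3.2} {\it For every $K$-module $V$ we have

(1) $\Ext^i_{B_n}(J_n,B_n\otimes V)=0$ for $0\leq i<n$;

(2) $\Ext^i_B(J,B\otimes V)=0$ for all $i\geq0$.}

\pf Let $W\subseteq X\setminus W_n$. Since all the rings and modules just
defined are $K$-free, the tensor product of free resolutions of $J_n$ and
$J_W$ is a free resolution of $J_n\otimes J_W$. So there is a first quadrant
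spectral sequence
$$\Ext^p_{B_W}\big(J_W,\Ext^q_{B_n}(J_n,B_n\otimes B_W\otimes V)\big)
\Rightarrow
\Ext^{p+q}_{B_n\otimes B_W}(J_n\otimes J_W,B_n\otimes B_W\otimes V).$$
Taking $W=X\setminus W_n$ for each $n$, we see that (1) implies (2).

We prove (1) by induction on $n$. It is vacuous for $n=0$. Assume that it
holds for $n$ and all $V$. Put $C=B_{X_n}$, $L=J_{X_n}$ and
$$M=\Ext^n_{B_n}(J_n,B_n\otimes C\otimes V).$$
By the spectral sequence with $W=X_n$, it suffices to show $\Hom_C(L,M)=0$.

The $B_n$-module $J_n$ has a free resolution whose terms have rank less than
$\aleph_n$. This is clear for $n=0$, and for $n\geq1$ it holds because $B_n$
and $J_n$ have rank $\aleph_{n-1}$ over $K$. Looking at the values of a
cocycle on a basis, we obtain:
\begin{quote}
$(*)$ Each element of $M$ is represented by a cocycle with values in
$B_n\otimes C_0\otimes V$, where $C_0$ is spanned by fewer than $\aleph_n$
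elements of a given $K$-basis of $C$.
\end{quote}
A $K$-linear endomorphism $\pi$ of $C$ induces functorially an endomorphism
$\pi_*$ of $M$, and the $C$-module structure of $M$ arises in this way.

Let $\varphi:L\to M$ be $C$-linear, let $u\in L$ be a monomial, and put
$\xi=\varphi(u)$. By $(*)$, applied to the monomial basis, there is a variable
$x\in X_n$ which has exponent $1$ in $u$ and does not occur in the values of
some cocycle representing $\xi$. Let $\pi:C\to C$ be the substitution
$x\mapsto0$. Then $\pi_*\xi=\xi$. On the other hand $u\in xL$, so $\xi\in xM$.
Since $\pi(xC)=0$, we get $\pi_*\xi=0$. Thus $\varphi=0$. \epf

This allows us to replace an arbitrary acyclic complex of flat modules by a
totally acyclic complex, while keeping track of its failure to be pure.

\st{Proposition 3.3} {\it Let $\Lambda$ be a $K$-algebra,
$R=B\otimes\Lambda$, and $Y$ an acyclic complex of flat $\Lambda$-modules.
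Then there is a totally acyclic complex $T$ of projective $R$-modules such
that
$$H^i(N\otimes_RT)\cong H^i\big((J\otimes_BN)\otimes_\Lambda Y\big)
\eqno{(3.1)}$$
for every right $R$-module $N$ and every integer $i$. In particular, for every
right $\Lambda$-module $N_0$,
$$H^i\big((B\otimes N_0)\otimes_RT\big)\cong
J\otimes H^i(N_0\otimes_\Lambda Y).\eqno{(3.2)}$$}

\pf Choose $Y'\to Y$ as in Lemma 2.2(1) and a free resolution $P\to J$ over
$B$. Then $T=P\otimes Y'$ is a complex of projective $R$-modules. Since $J$ is
flat, the cone of $P\to J$ is pure acyclic over $B$. Hence both maps in
$$N\otimes_RT\cong P\otimes_B(N\otimes_\Lambda Y')\longrightarrow
(J\otimes_BN)\otimes_\Lambda Y'\longrightarrow(J\otimes_BN)\otimes_\Lambda Y$$
are quasi-isomorphisms. This proves (3.1), and (3.2) follows because $J$ is
$K$-free. Taking $N_0=\Lambda$ shows that $T$ is acyclic.

A free $R$-module has the form $B\otimes V$ with $V$ a free $\Lambda$-module.
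Consider the complex of $\Lambda$-modules $D=\Hom_B(P,B\otimes V)$. For a
finitely presented $\Lambda$-module $M$, since $B$ is $K$-free, we have
$$\Hom_\Lambda(M,D)\cong\Hom_B\big(P,B\otimes\Hom_\Lambda(M,V)\big).$$
This complex is acyclic by Lemma 3.2(2). So $D$ is pure acyclic over
$\Lambda$. Therefore $\Hom_R(T,B\otimes V)\cong\Hom_\Lambda(Y',D)$ is acyclic
by Lemma 2.2(2), and $T$ is totally acyclic. \epf

\st{Proposition 3.4} {\it Let $\Lambda$ be a $K$-algebra which does not
satisfy {\rm(P)}, and let $R=B\otimes\Lambda$. Then for all integers
$m,n\geq0$ there is an $R$-module $A$ with
$$\Gpd_RA=m,\qquad\fd_RA=n,\qquad\pd_RA=\SGfd_RA=\infty.$$}

\pf Take $Y$ and $N_0$ as in Lemma 2.4(2), and $T$ as in Proposition 3.3. The
modules $G_n=\Coker(T^{n-1}\to T^n)$ are Gorenstein projective, and
$$\Tor_i^R(N,G_n)\cong H^{n-i}(N\otimes_RT)\qquad(i\geq1).$$
By (3.1) this group vanishes for $i>n$. By (3.2) it is non-zero for
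$i=n\geq1$ and $N=B\otimes N_0$. Thus $\fd_RG_n=n$ for all $n\geq0$. For
$n\geq1$ the module $G_n$ is not projective, so $\pd_RG_n=\infty$ by Lemma
2.1(2). Since $G_0$ is a syzygy of $G_1$, also $\pd_RG_0=\infty$.

Next consider the non-zero flat module $F_m=R\otimes_{B_m}J_m$. We claim that
$\pd_RF_m=m$. This is clear for $m=0$. For $m\geq1$, the module $F_m$ is a
direct limit of free modules over a directed set of cardinality
$\aleph_{m-1}$, so $\pd_RF_m\leq m$ by [Os]. By Lemma 3.2(1),
$$\Ext^i_R(F_m,Q)\cong\Ext^i_{B_m}(J_m,Q)=0$$
for every free $R$-module $Q$ and $i<m$. As a non-zero module of finite
projective dimension $d$ has non-zero $\Ext^d$ into some free module, the
claim follows.

By Lemma 2.1(2), the module $A=G_n\oplus F_m$ has the required dimensions.
\epf

We can now prove the main result.

\st{Theorem 3.5} {\it For a ring $\Lambda$, the following conditions are
equivalent.

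(1) $\Lambda$ satisfies {\rm(P)}.

(2) For every set $X$ (possibly empty) and every module $A$ of finite flat
dimension over $R=\Lambda[X]$,
$$\pd_RA=\SGfd_RA=\Gpd_RA=\cdim A.$$

(3) For some set $X$ with $|X|\geq\aleph_\omega$, every flat Gorenstein
projective $\Lambda[X]$-module is projective.}

\pf $(1)\Rightarrow(2)$ follows from Propositions 2.5(4) and 3.1, and
$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$ Write $X=X'\sqcup X''$ with $|X'|=\aleph_\omega$, and put
$\Lambda'=\Lambda[X'']$. Suppose that a complex $Y$ violates (P) over
$\Lambda$. Then $\Lambda'\otimes_\Lambda Y$ violates (P) over $\Lambda'$: it is
acyclic, and it gives back $Y$ when the variables are set equal to zero.
Apply Proposition 3.4 to $\Lambda'$, with $K=\mathbb Z$, $B=\mathbb Z[X']$ and
$m=n=0$. We obtain a flat Gorenstein projective $\Lambda[X]$-module which is
not projective, contrary to (3). \epf

\heading{4. Dual Results}

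The construction of Section 3 does not dualize formally, so we give proofs.
Over a left coherent ring, a module $A$ has FP-injective dimension at most $d$
if and only if $\Ext^i(N,A)=0$ for all finitely presented $N$ and all $i>d$;
moreover, character modules of FP-injective modules are flat ([Ste]).

\st{Proposition 4.1} {\it Let $R$ be left coherent and let $R^{op}$ satisfy
{\rm(P)}. Then all terms of {\rm(2.1)} agree for every $R$-module $A$ of
finite FP-injective dimension.}

\pf Let $\rcodim A\leq n$ and take $0\to A\to M\to H\to0$ as in Lemma 2.1(1).
Then $M$ has finite FP-injective dimension, and it is a cycle module of an
acyclic complex $E$ of injective modules. The character complex $E^+$ is an
acyclic complex of flat right modules, and its cycle module $M^+$ has finite
flat dimension. By Lemma 2.4(1), $E^+$ is pure acyclic, and hence so is $E$.
By Lemma 2.2(3), $M$ is injective. Thus $\id_RA\leq n$. \epf

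The following algebras are due to Dai and Hu [DH]. Let $X=\bigsqcup X_n$ be as
in Lemma 3.2, and let $\otimes=\otimes_k$. For $t\in X_n$, take a set
$\Omega_t=\Omega_t^+\sqcup\Omega_t^-$ with $|\Omega_t^\pm|=\aleph_n$. Let
$D_t$ be the algebra of functions $\Omega_t\to k$ which are constant outside a
finite set, and let $q_t$ be the characteristic function of $\Omega_t^+$. Put
$$\Gamma=\bigotimes_{t\in X}D_t\ \subseteq\
\widehat\Gamma=\bigotimes_{t\in X}D_t[q_t].$$
The algebra $\Gamma$ has dimension $\aleph_\omega$ and is generated by
idempotents. So it is a directed union of subalgebras isomorphic to finite
products $k^m$, and every $\Gamma$-module is flat. For completeness we include
the short proof of their vanishing result.

\st{Lemma 4.2} ([DH, Proposition 4.3])
{\it $\Ext^i_\Gamma(\widehat\Gamma,\Gamma)=0$ for all $i\geq0$.}

\pf Up to and including $(*)$, the proof of Lemma 3.2 uses only the tensor
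decompositions and the cardinalities. So we must show $\Hom_C(L,M)=0$, where
now $C=\bigotimes_{t\in X_n}D_t$, $L=\bigotimes_{t\in X_n}D_t[q_t]$, and $M$
is defined as there from the factors indexed by $W_n$.

Let $\varphi:L\to M$ be $C$-linear and $\xi=\varphi(u)$. By $(*)$, there is
$t\in X_n$ such that some cocycle for $\xi$ does not involve the factor $D_t$.
Put $\eta=\varphi(q_tu)$. By $(*)$ again, there are points
$\omega^\pm\in\Omega_t^\pm$ such that each function in $D_t$ occurring in a
cocycle for $\eta$ has the same value at both. Let $\pi^\pm:C\to C$ evaluate
the $t$-th factor at $\omega^\pm$, and let $\varepsilon^\pm\in D_t$ be the
characteristic function of $\omega^\pm$. Then
$\varepsilon^+\eta=\varepsilon^+\xi$, $\varepsilon^-\eta=0$, and
$\pi^\pm(\varepsilon^\pm c)=\pi^\pm(c)$ for $c\in C$. Hence
$\xi=\pi^+_*\xi=\pi^+_*\eta=\pi^-_*\eta=0$. \epf

\st{Theorem 4.3} {\it Let $\Lambda$ be a left coherent $k$-algebra. Then
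$R=\Gamma\otimes\Lambda$ is left coherent, and the following conditions are
equivalent.

(1) $\Lambda^{op}$ satisfies {\rm(P)}.

(2) For every $R$-module $A$ of finite FP-injective dimension,
$$\id_RA=\GFid_RA=\Gid_RA=\rcodim A.$$

(3) Every FP-injective Gorenstein injective $R$-module is injective.}

\pf The ring $R$ is a directed union of subrings
$\Gamma_0\otimes\Lambda\cong\Lambda^m$, and it is flat over each of them on
both sides. So $R$ is left coherent, and $(1)\Rightarrow(2)$ follows from
Propositions 2.5(3) and 4.1. Clearly $(2)\Rightarrow(3)$.

$(3)\Rightarrow(1)$ Suppose that (1) fails. By Lemma 2.4(2) there are an
acyclic complex $Y$ of flat right $\Lambda$-modules in degrees $\geq0$ and a
finitely presented $\Lambda$-module $N_0$ with
$H^0(Y\otimes_\Lambda N_0)\neq0$. Let $\Gamma\to U$ be an injective resolution
over $\Gamma$, and put $E=\Hom_k(Y,U)$. For an $R$-module $N$ we have
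$$\Hom_R(N,E)\cong\Hom_\Gamma(Y\otimes_\Lambda N,U).\eqno{(4.1)}$$
In each degree the right side is exact in $N$, so the terms of $E$ are
injective. As $U$ is a bounded below complex of injective modules,
$\Hom_\Gamma(-,U)$ preserves acyclicity. Taking $N=R$, we see that $E$ is
acyclic.

By Lemma 4.2 and the flatness of $\widehat\Gamma$, the complex
$\Hom_\Gamma(\widehat\Gamma,U)$ is a bounded below acyclic complex of
injective $\Gamma$-modules. So it is contractible, and
$$\Hom_R(\widehat\Gamma\otimes_\Gamma N,E)\cong
\Hom_\Gamma\big(Y\otimes_\Lambda N,\Hom_\Gamma(\widehat\Gamma,U)\big)$$
is acyclic for every $N$. If $N$ is injective, then the monomorphism
$N\to\widehat\Gamma\otimes_\Gamma N$ splits, so $\Hom_R(N,E)$ is acyclic. Thus
the cycles of $E$ are Gorenstein injective.

For a $\Lambda$-module $N'$, (4.1) gives
$$\Ext^1_R(\Gamma\otimes N',Z^j(E))\cong
H^{j+1}\Hom_k(Y\otimes_\Lambda N',U)\cong
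\Hom_k\big(H^{-j-1}(Y\otimes_\Lambda N'),\Gamma\big).\eqno{(4.2)}$$
A finitely presented $R$-module has the form $\Gamma\otimes_{\Gamma_0}N'$,
where $\Gamma_0\cong k^m$ and $N'$ is a $\Gamma_0\otimes\Lambda$-module. It is
therefore a direct summand of $\Gamma\otimes N'$. So (4.2) with $j=0$ shows
that $Z^0(E)$ is FP-injective, and by (3) it is injective. Then
$\Hom_R(Z^0(E),E)$ is acyclic, so the sequence
$0\to Z^{-1}(E)\to E^{-1}\to Z^0(E)\to0$ splits and $Z^{-1}(E)$ is injective.
This contradicts (4.2) with $j=-1$ and $N'=N_0$. \epf

\heading{5. Applications and Questions}

To apply Theorems 3.5 and 4.3 we need rings which do not satisfy (P).
Noncommutative ones are provided by the bounded below noncontractible acyclic
complexes of projective modules in [P2]. We now construct a commutative
coherent one.

\subheading{5.1. A commutative coherent ring}

The idea is to record the order of the factors of a noncommutative product by
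their positions on a line. A similar device underlies letterplace algebras
([LL]).

Let $S$ be the $k$-algebra with basis $1,e_j,a_j$ $(j\geq0)$, in which the only
non-zero products among the $e_j$ and $a_j$ are
$$e_je_j=e_j,\qquad e_ja_j=a_j=a_je_{j+1}.$$
Let $S_n$ be the subalgebra spanned by $1,e_0,\dots,e_n,a_0,\dots,a_{n-1}$.
We have $Se_0=ke_0$ and $Se_j=ke_j\oplus ka_{j-1}$ for $j\geq1$. So right
multiplication by the $a_j$ gives an exact sequence
$$0\to Se_0\to Se_1\to Se_2\to\cdots.\eqno{(5.1)}$$

Let $F$ be a finite or cofinite set of positive integers. Call its maximal
intervals its {\it runs}. Let $V_F$ be the tensor product over $k$ of one
factor for each run, namely $S_l$ for a finite run $[p,l]$ and $S$ for an
infinite run. In particular $V_\emptyset=k$. We regard a pure tensor as a
labelling of the runs.

For $F$ finite and $G$ finite or cofinite, define a bilinear product
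$V_F\times V_G\to V_{F\cup G}$ as follows. It is zero if
$F\cap G\neq\emptyset$. Otherwise each run of $F\cup G$ is a concatenation of
runs of $F$ and of $G$, and we label it by the product in $S$ of their labels,
taken from left to right. This makes sense because $S_l\subseteq S_{l'}$ for
$l\leq l'$. A product of several elements is given by the same rule,
regardless of their order and bracketing. Hence
$$\Lambda=\bigoplus_{F\text{ finite}}V_F$$
is a commutative $k$-algebra, and $I=\bigoplus_{F\text{ cofinite}}V_F$ is a
$\Lambda$-module. Right multiplication on the label of the infinite run makes
$I$ a $(\Lambda,S)$-bimodule which is free over $S$. We write $s[p,l]$ and
$s[p,\infty)$ for a single run with label $s$, and $s[p]$ for $s[p,p]$.

\st{Proposition 5.1} {\it $\Lambda$ is a commutative coherent local
$k$-algebra of countable dimension and of Krull dimension zero. It does not
satisfy {\rm(P)}.}

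\pf The algebra $\Lambda$ is the union of the finite dimensional subalgebras
$\Lambda_n=\bigoplus_{F\subseteq[1,n]}V_F$. The ideal
$\bigoplus_{F\neq\emptyset}V_F$ has codimension one and is spanned by elements
of square zero. So it is the only prime ideal.

{\it Step 1: $\Lambda$ is coherent.} Let $\alpha_1,\dots,\alpha_r\in\Lambda_n$.
For a $\Lambda_n$-submodule $M$ of $\Lambda$ put
$\rho(M)=\{v\in M^r\mid\sum\alpha_iv_i=0\}$. We show that the $\Lambda$-module
$\rho(\Lambda)$ is generated by the finite dimensional space
$\rho(\Lambda_{n+1})$.

Put $M_n=\Lambda_n$, and $M_l=\bigoplus_{F\subseteq[1,n]}V_{F\cup[n+1,l]}$ for
$l>n$. Multiplication gives an isomorphism of $\Lambda_n$-modules
$$\bigoplus_{l\geq n}\ \bigoplus_{G\subseteq[l+2,\infty)\text{ finite}}
M_l\otimes V_G\ \cong\ \Lambda.$$
Since $M_n$ and $M_{n+1}$ lie in $\Lambda_{n+1}$, it suffices to prove
$\rho(M_l)\subseteq\Lambda\rho(M_{n+1})$ for $l\geq n+2$.

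Separating the label of the last run, we write $M_l=W\otimes S_l$ for $l>n$,
where the space $W$ does not depend on $l$. Elements of $\Lambda_n$ change
that label only by left multiplication by elements of $S_n$. So $W\otimes U$
is a $\Lambda_n$-submodule for every left $S_n$-submodule $U$ of $S_l$. Put
$$f=1-e_0-\cdots-e_n,\qquad
\Sigma=\{e_j\mid n+2\leq j\leq l\}\cup\{a_j\mid n+1\leq j<l\}.$$
The elements $e_0,\dots,e_n,a_0,\dots,a_{n-1}$ annihilate $f$ and every
$s\in\Sigma$ from the left. Hence $W\otimes kf$ is a $\Lambda_n$-submodule of
$M_{n+1}$, and
$$M_l=(W\otimes S_{n+1})\oplus\bigoplus_{s\in\Sigma}W\otimes ks$$
as $\Lambda_n$-modules. Multiplication by $1[n+2,l]$ maps $M_{n+1}$
isomorphically onto the first summand. For $s\in\Sigma$ we have $fs=s$, so
multiplication by $s[n+2,l]$ maps $W\otimes kf$ isomorphically onto
$W\otimes ks$. These maps are $\Lambda_n$-linear, and therefore
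$\rho(M_l)\subseteq\Lambda\rho(M_{n+1})$.

{\it Step 2: each $Ie_j$ is flat over $\Lambda$.} For $m\geq j$ put
$g_m=e_j[m+1,\infty)$, so that $g_m=e_j[m+1]\,g_{m+1}$. We claim that the maps
$\Lambda\to Ie_j$, $1\mapsto g_m$, induce an isomorphism
$$\varinjlim\Big(\Lambda\xrightarrow{e_j[j+1]}\Lambda
\xrightarrow{e_j[j+2]}\Lambda\longrightarrow\cdots\Big)\cong Ie_j.
\eqno{(5.2)}$$
The $\Lambda$-module $Ie_j$ is generated by the elements $s[p,\infty)$ with
$s\in Se_j$, and $s[p,\infty)=s[p,m]\,g_m$ for large $m$. This proves
surjectivity.

For injectivity, let $ug_m=0$ with $u\in\Lambda_l$ and $l>m$. We must show
that $u$ is killed by the composite transition map, which is multiplication
by $e_j[m+1,l]$. This map kills the components of $u$ in those $V_F$ with
$F\not\subseteq[1,m]$. For $F\subseteq[1,m]$, multiplication by $g_m$ on $V_F$
is multiplication by $e_j[m+1,l]$ followed by the inclusion
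$V_{F\cup[m+1,l]}\to V_{F\cup[m+1,\infty)}$ induced by $S_l\subseteq S$.
Distinct $F$ give distinct summands of $I$, so these components are killed
too.

{\it Step 3: $\Lambda$ does not satisfy} (P). Applying $I\otimes_S-$ to (5.1)
gives an acyclic complex of flat $\Lambda$-modules
$$Y:\quad0\to Ie_0\to Ie_1\to Ie_2\to\cdots,$$
with $Ie_j$ in degree $j$. Put $a=a_0[1]\in\Lambda$ and
$w=e_0[1,\infty)\in Y^0$. The image of $w$ in $Y^1$ is
$a_0[1,\infty)=a\cdot e_1[2,\infty)\in aY^1$. But $w\notin aI$, since the
component of $aI$ in $V_{[1,\infty)}=S$ is $a_0S=ka_0$. Therefore
$$H^0(\Lambda/a\Lambda\otimes_\Lambda Y)\neq0,\eqno{(5.3)}$$
and $Y$ is not pure acyclic. \epf

By Propositions 2.5 and 3.1, the answer to [Hu, Question 5.13] is affirmative
for commutative noetherian rings. By [Hu, Proposition 5.19], the
counterexample to the strong Nakayama conjecture announced in [O1] gives a
negative answer over a noncommutative algebra. Independently of that, the ring
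$\Lambda$ gives a negative answer in the commutative coherent case.

\st{Proposition 5.2} {\it There is a $\Lambda$-module $M$ with $\cdim M=0$ and
$1\leq\pd_\Lambda M\leq2$.}

\pf For $n\geq0$, let $Y_n$ be the complex with $Y_n^j=\Lambda$ for $j\geq0$,
whose differential $Y_n^j\to Y_n^{j+1}$ is multiplication by $a_j[n+j+1]$.
Multiplication by $e_j[n+j+1]$ in degree $j$ is a chain map
$\sigma:Y_n\to Y_{n+1}$, since $e_ja_j=a_je_{j+1}$. By (5.2), we have
$\varinjlim Y_n\cong Y$. Let $T$ be the cone of the endomorphism $1-\sigma$ of
$\bigoplus_nY_n$. It is a complex of free modules in degrees $\geq-1$, and
$N\otimes_\Lambda T$ is quasi-isomorphic to $N\otimes_\Lambda Y$ for every
$N$. So $T$ is acyclic, and $M=\Coker(T^0\to T^1)$ has projective dimension at
most $2$. By (5.3), $\Tor_1^\Lambda(\Lambda/a\Lambda,M)\neq0$.

It remains to show that $0\to M\to T^2\to T^3\to\cdots$ is
$\Hom_\Lambda(-,Q)$-exact for every free module $Q$. This amounts to the
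exactness of $\Hom_\Lambda(T,Q)$ at $\Hom_\Lambda(T^j,Q)$ for $j\geq1$. Let
$H_j(n)$ be the homology of $\Hom_\Lambda(Y_n,Q)$ at
$\Hom_\Lambda(Y_n^j,Q)$. We claim that $H_j(n+2)\to H_j(n)$ is zero for
$j\geq1$. Given this, $1-\sigma$ induces an automorphism of $\prod_nH_j(n)$
for every $j\geq1$, and the long exact sequence of the cone finishes the
proof.

To prove the claim we may take $Q=\Lambda$. With $p=n+j+2$, it says that for
$u\in\Lambda$,
$$a_{j-1}[p]\,u=0\quad\Longrightarrow\quad e_j[p-1,p]\,u\in a_j[p-1]\Lambda.$$
We may assume that $u\in V_F$. We may also assume that $p-1,p\notin F$, since
otherwise $e_j[p-1,p]u=0$. If $p+1\notin F$, then multiplication by
$a_{j-1}[p]$ is injective on $V_F$, so $u=0$. Otherwise $F$ has a run
$[p+1,l]$, and $u$ is a sum of multiples of elements $s[p+1,l]$ with
$a_{j-1}s=0$. For such $s$, the element $e_js\in ke_j\oplus ka_j$ is killed by
$a_{j-1}$, so $e_js=\mu a_j$ with $\mu\in k$. Then
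$$e_j[p-1,p]\,s[p+1,l]=\mu\,a_j[p-1,l]=\mu\,a_j[p-1]\cdot1[p,l],$$
as required. \epf

\subheading{5.2. Flat Gorenstein projective modules}

Combining Proposition 5.1 with Sections 3 and 4, we obtain the following
answer to the conjecture of Bennis and to its dual.

\st{Theorem 5.3} {\it Let $k$ be a field.

(1) There is a commutative coherent local $k$-algebra $R$ of Krull dimension
zero such that, for all $m,n\geq0$, some $R$-module $A$ satisfies
$$\Gpd_RA=m,\qquad\fd_RA=n,\qquad\pd_RA=\SGfd_RA=\infty.$$
In particular, some flat Gorenstein projective $R$-module is not projective.

(2) There is a commutative coherent $k$-algebra $R'$ with an FP-injective
Gorenstein injective module which is not injective.

(3) If $k$ is countable, then $R$ and $R'$ can be chosen of cardinality
$\aleph_\omega$. Over a ring of smaller cardinality, flat Gorenstein
projective modules are projective. If that ring is left coherent, then
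FP-injective Gorenstein injective modules are injective.}

\pf Let $\Lambda$ be the algebra of Proposition 5.1.

(1) Put $R=\Lambda[X]/(x^2\mid x\in X)$ with $|X|=\aleph_\omega$. It has a nil
ideal with quotient $k$, so it is local of Krull dimension zero. The
subalgebras generated by $\Lambda$ and finitely many variables are finite free
over $\Lambda$, hence coherent. The ring $R$ is their directed union and is
free over each of them, so it is coherent. Now apply Proposition 3.4 with
$K=k$ and $B=k[X]/(x^2\mid x\in X)$.

(2) Apply Theorem 4.3 to $R'=\Gamma\otimes_k\Lambda$.

(3) Both algebras have dimension $\aleph_\omega$ over $k$. Over a ring of
cardinality at most $\aleph_n$, flat modules have projective dimension at most
$n+1$ ([GJ]). If the ring is left coherent, then FP-injective modules have
injective dimension at most $n+1$ ([P1, Proposition 2.3]). The assertion
follows from Lemma 2.1(2) and its dual [Hu, Theorem 5.10(4)]. \epf

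For artin algebras, Theorem 3.5 connects the problem with the finitistic
dimension. The complex in the following proof comes from an argument of
Rickard [R].

\st{Corollary 5.4} {\it An artin algebra $\Delta$ has finite big left
finitistic dimension if and only if flat Gorenstein projective modules are
projective over every polynomial ring $\Delta[X]$.}

\pf By Theorem 3.5 and Proposition 2.5(1), it suffices to show that (P) fails
when there are $\Delta$-modules of finite projective dimensions
$d_1<d_2<\cdots$. Let $P_i$ be a minimal projective resolution of the $i$-th
module, placed in degrees $0,\dots,d_i$. Then $Y=\prod_iP_i/\bigoplus_iP_i$ is
a complex of flat modules in degrees $\geq0$. It is acyclic, because in each
degree almost all $P_i$ are exact. For $N=\Delta/{\rm rad}\,\Delta$, the
functor $N\otimes_\Delta-$ commutes with products. So $N\otimes_\Delta Y$ has
zero differential and is non-zero in degree $0$. \epf

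An algebra of infinite finitistic dimension has been announced in [O2]. None
of our results depends on it.

\subheading{5.3. Questions}

The rings in Theorem 5.3 are not noetherian. By [Sh], the ring in (1) cannot
be replaced by a commutative noetherian one. By [HLZ], it cannot be replaced
by a module-finite algebra over a commutative noetherian ring either. Our
construction adjoins infinitely many variables, so it does not reach the
following case.

\st{Question 5.5} {\it Over a left and right noetherian ring $R$, does
$\pd_RA=\Gpd_RA$ hold for every module $A$ of finite flat dimension?}

\medskip

The ring in Proposition 5.1 has a nil maximal ideal, which suggests one more
question.

\st{Question 5.6} {\it Does every commutative coherent domain satisfy
{\rm(P)}?}

\end{document}
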